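\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{indentfirst}
\def\co{\colon\thinspace}
\newcommand{\Z}{\mathbb Z}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{On standard forms of dominations between knots with no loss of Gromov volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and notations}

Knots lie in the oriented sphere $S^3$, so a knot is not identified with its mirror image. We write $E(k)$ for the exterior of a knot $k$ and $\|k\|$ for the Gromov volume of $E(k)$. A map is {\it proper} if it carries boundary into boundary. One says that $k$ {\it $1$--dominates} $k'$, and writes $k\ge k'$, when some proper map $E(k)\to E(k')$ has degree one. If also $k\ne k'$, one writes $k>k'$.

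A proper map $E(k)\to E(k')$ of degree $d$ forces $\|k\|\ge |d|\,\|k'\|$. Call the map {\it extremal} if $d\neq0$ and equality holds. Soma \cite{So} showed that an extremal map can be made a covering on the hyperbolic pieces. This leaves the Seifert pieces undetermined; for instance, every map of non-zero degree between knots of volume zero is extremal.

Boileau, Ni and Wang \cite{BNW} proved that if every companion of $k$ is prime, and $k\ge k'$ with the same Gromov volume, then finitely many de-satellizations turn $k$ into $k'$. They also gave an example, which they called a folding, to show that this fails for composite knots. Boileau, Boyer, Rolfsen and Wang \cite{BBRW} proved that a $1$--domination between knots of the same volume and genus is trivial if no companion of $k$ has winding number zero. The targets of torus knots were found by Silver and Whitten \cite{SW}, and Derbez \cite{De} proved rigidity theorems for closed Haken manifolds. We know of no earlier classification that allows arbitrary companions or arbitrary degree.

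Here we give such a classification. In degree one, a generalized folding is the only new move that is needed. Both moves are explicit (Notation~\ref{moves}).

\begin{Theorem}\label{knots}
Let $k$ be any knot and let $k'$ be a non-trivial knot. Then $k\ge k'$ with the same Gromov volume if and only if $k'$ can be obtained from $k$ by finitely many elementary de-satellizations followed by finitely many foldings.
\end{Theorem}

Nothing is lost by excluding the trivial knot, since every knot $1$--dominates it. Theorem~\ref{knots} comes from a description of the maps themselves, in all degrees. The standard maps which appear in it are built by three recursive constructions (Notation~\ref{standard}).

\begin{Theorem}\label{maps}
Let $k'$ be a non-trivial knot. A proper map $f\co E(k)\to E(k')$ is extremal if and only if it is properly homotopic to a composition
$$E(k)\stackrel{s}{\longrightarrow}E(k_1)\stackrel{g}{\longrightarrow}E(k_2)\stackrel{c}{\longrightarrow}E(k'),$$
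where $s$ is a composition of elementary de-satellizations, $g$ is a standard map and $c$ is a finite cyclic covering. If $f$ is $\pi_1$--surjective, in particular if it has degree one, we can take $k_2=k'$ and $c=\mathrm{id}$.
\end{Theorem}

The first corollary contains the theorem of \cite{BNW}. The second determines all degrees of $\pi_1$--surjective maps between graph knots, other than zero. The sign of a prime graph knot and the relation $\succ_d$ are defined in Notation~\ref{rules}.

\begin{Corollary}\label{signs}
Suppose that no companion of $k$, including $k$ itself, has two prime graph summands of opposite signs. If $k'$ is non-trivial and $\|k\|=\|k'\|$, then every proper degree one map $E(k)\to E(k')$ is properly homotopic to a composition of de-satellizations and a homeomorphism.
\end{Corollary}

\begin{Corollary}\label{graph}
Let $k,k'$ be graph knots and $d\ne0$. There is a $\pi_1$--surjective proper map $E(k)\to E(k')$ of degree $d$ if and only if $k_1\succ_d k'$ for some knot $k_1$ obtained from $k$ by elementary de-satellizations.
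\end{Corollary}

The behaviour of the bridge number $b$ under $1$--domination is raised in \cite[\S1.2]{BBRW}. For equal volumes we obtain the following answer.

\begin{Corollary}\label{bridge}
If $k\ge k'$ with the same Gromov volume, then $b(k)\ge b(k')$.
\end{Corollary}

Equality can hold when $k>k'$, even if all companions of $k$ are prime (Example~\ref{equality}). So the strict inequality stated in Corollary 1.2 of the arXiv version of \cite{BNW} has to be replaced by a weak one.

In \S2 we collect known facts and study homomorphisms from Seifert pieces to a knot group. Theorem~\ref{maps} is proved in \S3, and Theorem~\ref{knots} and the corollaries in \S4. Examples are in \S5. The argument of \cite{BNW} moves inward from $\partial E(k)$. Our main induction moves outward from the innermost pieces, and rests on the fact that the images of certain meridians cannot be proper powers. The rest of this section gives the definitions.

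\begin{Notation}\label{jsj}
Knots are given orientations whenever meridians are involved. Put $G(k)=\pi_1E(k)$, and let $A(k)=\langle\mu_k,\lambda_k\rangle$ be the peripheral subgroup, with its meridian and longitude. A proper map $f\co E(k)\to E(k')$ is {\it meridional} if it sends $\mu_k$ to $\mu_{k'}$. It then sends $\lambda_k$ to $\lambda_{k'}^{\deg f}$.

A non-trivial knot counts as a companion of itself. To {\it replace} a companion $J$ of $k$ by $J'$ is to remove $E(J)$ from $E(k)$ and glue in $E(J')$, matching meridians and longitudes. We call $J$ a {\it JSJ companion} if $\partial E(J)$ is a JSJ torus or is $\partial E(k)$.

The {\it root piece} $X(J)$ is the JSJ piece of $E(J)$ containing $\partial E(J)$, and $R(J)=\pi_1X(J)$. We call $\partial E(J)$ its {\it upper} torus. Its other boundary tori are {\it lower}; they bound the exteriors of the {\it children} $J_1,\dots,J_n$ of $J$, and $J$ is their {\it parent}. The piece $X(J)$ is the exterior of a link $L_0\cup\dots\cup L_n$ in $S^3$, where $L_1\cup\dots\cup L_n$ is an unlink, $\mu_J$ is the meridian of $L_0$, and $\lambda_{J_i}$, $\mu_{J_i}$ are respectively the meridian and the longitude of $L_i$. Conversely, gluing knot exteriors to the exterior of such a link in this way gives a knot exterior. See \cite{Bu}.
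\end{Notation}

\begin{Notation}\label{rules}
Let $T(p,q)=T(q,p)$ be the torus knot, with $|p|,|q|\ge2$. Let $C_{p,q}(J)$ be the cable of a non-trivial knot $J$, with winding number $p\ge2$. The two parameters are always coprime. A {\it graph knot} is a non-trivial knot of volume zero, that is, one built from torus knots by cablings and connected sums. Such knots are invertible. A prime graph knot is $T(p,q)$ or $C_{p,q}(J)$, and its {\it sign} is the sign of $pq$.

For graph knots $J,J'$ and $d\ne0$, write $J\succ_dJ'$ if this follows from the rules below.
\begin{itemize}
\item[(R1)] $T(ap,bq)\succ_{ab}T(p,q)$.
\item[(R2)] If $J\succ_dJ'$, then $C_{p,dq}(J)\succ_dC_{p,q}(J')$.
\item[(R3)] Let $J_1,\dots,J_n$ and $J'$ be prime, $n\ge2$. If $J_i\succ_{d_i}J'$ for all $i$ and $d=\sum d_i\ne0$, then $J_1\#\cdots\#J_n\succ_dJ'$.
\item[(R4)] Let $J'_1,\dots,J'_m$ be prime, $m\ge2$. Suppose $J_{jl}\succ_{d_{jl}}J'_j$ for $1\le l\le n_j$, where all $d_{jl}$ have the sign of $d$, and
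$$\sum_l d_{jl}=d\ \text{ for each }j,\qquad \sum_j n_j=|d|(m-1)+1.$$
Then $\#_{j,l}J_{jl}\succ_d J'_1\#\cdots\#J'_m$.
\end{itemize}
\end{Notation}

\begin{Notation}\label{moves}
An {\it elementary de-satellization} replaces a companion $K\#B$ by $K$, where $K$ is non-trivial and $B$ is a prime graph knot, or replaces a companion $C_{p,q}(B)$ by $T(p,q)$, where $|q|\ge2$ and $B$ is a graph knot. The same name is used for the degree one map which pinches $E(B)$ to a solid torus.

A {\it folding} replaces a companion $J_1\#\cdots\#J_n$ by $J'$, where $n\ge2$, the $J_i$ and $J'$ are prime graph knots, $J_i\succ_{d_i}J'$, and $\sum d_i=1$.

Neither move changes the Gromov volume.
\end{Notation}

\begin{Notation}\label{standard}
The {\it standard maps} form the smallest class of maps between exteriors of non-trivial oriented knots which is closed under proper homotopy and under the following constructions. All of them are meridional and have non-zero degree.

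(S1) {\it Torus maps.} View $T(p,q)$ as the curve $(e^{ip\theta},e^{iq\theta})/\sqrt2$ in $S^3\subset\mathbb C^2$. The map $\rho_{a,b}(re^{i\alpha},se^{i\beta})=(re^{ib\alpha},se^{ia\beta})$ restricts to a standard map $E(T(ap,bq))\to E(T(p,q))$ of degree $ab$.

(S2) {\it Coverings.} Let $X(J')$ be hyperbolic or a cable space, with link $L'_0\cup\dots\cup L'_m$, and let $J'_1,\dots,J'_m$ be the children, $m\ge0$. Let $\pi\co S^3\to S^3$ be a covering of degree $d$ (of either sign), branched at most over $L'_1\cup\dots\cup L'_m$, such that $L_0=\pi^{-1}(L'_0)$ is connected. Disjoint spanning discs of the unlink lift. Hence its preimage is an unlink $L_1\cup\dots\cup L_n$, and with suitable orientations $\pi$ sends the longitude of $L_i$ to the longitude of some $L'_{j(i)}$, and the meridian to $d_i$ times the meridian. Given standard maps $g_i\co E(J_i)\to E(J'_{j(i)})$ of degree $d_i$, glue them to the restriction of $\pi$ to the exterior of $L_0\cup\dots\cup L_n$. The result is a standard map to $E(J')$ of degree $d$.

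(S3) {\it Sums.} Let $P_n$ be a disc with $n$ holes, with outer boundary $c_0$ and inner boundaries $c_1,\dots,c_n$, oriented so that $[c_0]=\sum_{i\ge1}[c_i]$. Let $J=J_1\#\cdots\#J_n$ and $J'=J'_1\#\cdots\#J'_m$ be prime decompositions, $n\ge2$, $m\ge1$. Then $E(J)$ is the union of $P_n\times S^1$ and the $E(J_i)$, where $S^1$ is the meridian and the $c_i$ are longitudes; likewise for $J'$. Let $h\co P_n\to P_m$ send $c_0$ to $c_0$ with degree $d\ne0$, and, for $i\ge1$, send $c_i$ to an inner boundary $c_{j(i)}$ with degree $d_i\ne0$. We require that $d_i$ has the sign of $d$ whenever $\|J'_{j(i)}\|>0$. Given standard maps $g_i\co E(J_i)\to E(J'_{j(i)})$ of degree $d_i$, glue them to $h\times\mathrm{id}$. The result is a standard map of degree $d$.

The example in \cite[\S4]{BNW} is an instance of (S3) with $m=1$ and torus maps $g_i$. It is the model for (S3) and (R3).
\end{Notation}

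\section{Homomorphisms from Seifert pieces to knot groups}

We start with four known facts. In the first, $t$ is the regular fibre of a Seifert piece, and a bar denotes the quotient by $\langle t\rangle$.

\begin{Lemma}[\cite{JS,Go,Bu}]\label{pieces}
Let $J$ be a non-trivial knot, $R=R(J)$, $\mu=\mu_J$ and $\lambda=\lambda_J$. Then $X(J)$ is hyperbolic or has one of the following three types.

(1) Torus type: $J=T(p,q)$, $t=\mu^{pq}\lambda$, $\bar R=\langle x\rangle*\langle y\rangle=\Z_{|p|}*\Z_{|q|}$, and $\bar\mu=xy$.

(2) Cable type: $J=C_{p,q}(J_1)$, $t=\mu^{pq}\lambda=\mu_{J_1}^q\lambda_{J_1}^p$, $\bar R=\langle x\rangle*\langle y\rangle=\Z_p*\Z$, and $\bar\mu=xy$. The image of $A(J_1)$ is $\langle y\rangle$, and $\bar\mu_{J_1}=y^p$. The group $H_1(X(J))$ has basis $[\mu],[\lambda_{J_1}]$, and $[\mu_{J_1}]=p[\mu]$.

(3) Composing type: $J=J_1\#\cdots\#J_n$ with $n\ge2$ and all $J_i$ prime, $X(J)=P_n\times S^1$, $t=\mu=\mu_{J_i}$, and $\lambda=\lambda_{J_1}\cdots\lambda_{J_n}$.

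The fibres of adjacent Seifert pieces have different slopes on their common torus.
\end{Lemma}

\begin{Lemma}[\cite{So}]\label{soma}
An extremal map between exteriors of non-trivial knots is properly homotopic to a map whose restriction to each hyperbolic piece is a covering onto a hyperbolic piece.
\end{Lemma}

\begin{Lemma}[\cite{Wa}]\label{wald}
A proper $\pi_1$--injective map between exteriors of non-trivial knots, or between JSJ pieces of such exteriors, is properly homotopic to a covering.
\end{Lemma}

\begin{Lemma}[\cite{BBF}]\label{norm}
Gromov volume is additive under gluing along incompressible tori. If $Y\subset E(k)$ is a union of disjoint tori containing $\partial E(k)$, then the image of the fundamental class in $H_3(E(k),Y;\mathbb R)$ has seminorm $\|k\|$.
\end{Lemma}

The second sentence of Lemma~\ref{norm} follows by duality from \cite[Theorem 2]{BBF}, which identifies both $H^3_b(E(k),Y)$ and $H^3_b(E(k),\partial E(k))$ isometrically with $H^3_b(E(k))$.

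Exteriors of non-trivial knots and their pieces are aspherical, with incompressible boundary tori. We therefore pass freely between proper maps and homomorphisms which respect the peripheral structure. In particular, a homomorphism of pairs $(G(J),A(J))\to(G(J'),A(J'))$, given up to conjugation by $A(J')$, determines a proper homotopy class of maps.

The next lemma is essentially known. Compare \cite{GW} for coverings between knot exteriors and \cite[\S1]{BBRW} for degree one.

\begin{Lemma}\label{lift}
Let $f\co E(J)\to E(J')$ be a proper map of non-zero degree, with $J'$ non-trivial, and let $\gamma=f_*(\mu_J)$. Then $\gamma$ is primitive in $A(J')$, and its normal closure is $f_*G(J)$. The corresponding covering is a finite cyclic covering $E(\tilde J)\to E(J')$ by a knot exterior, and $f$ lifts to a meridional map to $E(\tilde J)$. If $f_*$ is onto, then $\gamma=\mu_{J'}^{\pm1}$.
\end{Lemma}
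\begin{proof}
Let $\tilde E$ be the cover with group $\tilde G=f_*G(J)$. As $\deg f\ne0$, it is finite, and $\partial E(J)$ maps onto $\partial\tilde E$. So $\partial\tilde E$ is connected, which means $G(J')=\tilde G\,A(J')$. Now $\gamma$ normally generates $\tilde G$ and commutes with $A(J')$, so $\tilde G$ is its normal closure in $G(J')$. The group $G(J')/\tilde G$ is a quotient of $A(J')$. It is thus abelian, and hence cyclic.

The infinite group $H_1(\tilde E)$ is generated by $\gamma$, so $\gamma$ is primitive in $\pi_1\partial\tilde E$. Filling along it gives a simply connected manifold, which is $S^3$ \cite{MT}. Thus $\tilde E=E(\tilde J)$ for a non-trivial knot $\tilde J$ with meridian $\gamma$.

Suppose $\gamma=\delta^n$ with $\delta\in A(J')$ and $n\ge2$. Then $\delta\notin\tilde G$. The deck transformation given by $\delta$ translates $\partial\tilde E$ in the meridian direction, so it extends to a non-trivial periodic diffeomorphism of $S^3$ fixing $\tilde J$ pointwise. This contradicts the Smith conjecture \cite{MB}. The last assertion follows from \cite{GL}.
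\end{proof}

\begin{Lemma}\label{sign}
In Lemma~\ref{soma}, all the coverings onto a given hyperbolic piece $H'$ have degrees of the same sign $\epsilon(H')$.
\end{Lemma}
\begin{proof}
Let the map be $f\co E(k)\to E(k')$, of degree $d$. Take the hyperbolic pieces to be disjoint, and let $\Sigma$ be the closure of their complement in $E(k)$, so that $\|\Sigma\|=0$. Let $Y$ be the union of $\partial E(k')$ and all the $\partial H'$. Let $d(H')$ be the sum of the degrees of the coverings onto $H'$. In $H_3(E(k'),Y;\mathbb R)$ we have $d[E(k')]=f_*[\Sigma]+\sum d(H')[H']$. By Lemma~\ref{norm},
$$|d|\,\|k'\|\le\sum_{H'}|d(H')|\,\|H'\|\le\sum_{H'}\sum_{H\to H'}|\deg(f|H)|\,\|H'\|=\|k\|.$$
The two ends are equal, so no cancellation occurs in $d(H')$.
\end{proof}

\begin{Lemma}\label{free}
Let $F=\langle x\rangle*\langle y\rangle$ be a free product of two non-trivial cyclic groups. Suppose that $a,b\in F$ are each conjugate into a factor, have different orders, and generate a non-cyclic group. Then $ab$ is not conjugate into a factor and is not a proper power. If $ab=xy$, then the pair $(a,b)$ is conjugate to $(x,y)$ or to $(y,x)$.
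\end{Lemma}
\begin{proof}
After conjugating the pair, $a$ lies in a factor and
$$ab=a\,g_1\cdots g_l\,b_0\,g_l^{-1}\cdots g_1^{-1}$$
is a cyclically reduced word of length $L=2l+2$, where $l\ge0$ and $b_0$ is conjugate to $b$. So $ab$ is not conjugate into a factor. If it is conjugate to $xy$, then $l=0$ and $(a,b_0)$ is a cyclic permutation of $(x,y)$.

Write the letters as $w_i$, $i\in\Z/L$, with $w_0=a$ and $w_{L/2}=b_0$. Then $w_{-i}=w_i^{-1}$ for $i\ne0,L/2$. If $ab$ is an $n$--th power, then $w_{i+r}=w_i$ for all $i$, where $r=L/n$. For $n=2$ this gives $a=b_0$. For $n\ge3$ it gives $w_0=w_r=w_{-r}^{-1}=w_0^{-1}$, and in the same way $w_{L/2}=w_{L/2}^{-1}$. In both cases $a$ and $b$ have the same order, a contradiction.
\end{proof}

\begin{Notation}
Fix a non-trivial knot $k'$, and regard a collar of $\partial E(k')$ as one more piece of the JSJ decomposition. The group $G(k')$ acts on the associated Bass--Serre tree, with stabilizers $G_v$ and $G_e$. Vertices over the collar have valence one. Every other vertex has the type of its piece.

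An edge $e$ lies over $\partial E(K_e)$ for a JSJ companion $K_e$ of $k'$. Its end over $X(K_e)$ is $e^-$, and its other end is $e^+$. Let $\Gamma_e$ be the stabilizer of the component of the preimage of $E(K_e)$, in the universal cover, which contains the piece $e^-$. So $(\Gamma_e,G_{e^-},G_e)$ is a conjugate of $(G(K_e),R(K_e),A(K_e))$.

For a Seifert vertex $v$, let $Z_v\subset G_v$ be the fibre subgroup and $\bar G_v=G_v/Z_v$. For each edge $e$ at $v$, the group $G_e/Z_v$ is infinite cyclic. If $v$ has cable type, this group is conjugate to $\langle xy\rangle$ when $v=e^-$, and to $\langle y\rangle$ when $v=e^+$. By considering the homomorphism $\Z_p*\Z\to\Z$ we see:
\begin{equation}\label{torsion}
\parbox{0.82\textwidth}{if $v$ has cable type, no non-trivial element of $G_e/Z_v$ is a product of torsion elements of $\bar G_v$.}
\end{equation}
\end{Notation}

The following is a form of the description of centralizers in \cite[VI.1.6]{JS}.

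\begin{Lemma}\label{tree}
Let $1\ne g\in G(k')$.

(1) If $g\in Z_v$, the fixed set of $g$ is the star of $v$, and its centralizer is $G_v$.

(2) If $g$ lies in no $Z_v$, its centralizer is abelian and it fixes at most one edge. If it fixes $e$, its centralizer is $G_e$.

(3) A rank two subgroup of $G_e$ has fixed set $e$ and centralizer $G_e$.
\end{Lemma}
\begin{proof}
The stabilizers of two different edges at $v$ meet in $Z_v$ if $v$ is Seifert, and trivially if $v$ is hyperbolic. Also $Z_v\cap Z_w=1$ for adjacent Seifert vertices. This gives the statements on fixed sets. A centralizer preserves the fixed set, which settles the cases where an edge is fixed.

If $g$ fixes only a vertex $v$, its centralizer lies in $G_v$. It is abelian, since centralizers of non-trivial elements are abelian in the group of a hyperbolic piece and cyclic in $\bar G_v$. If $g$ fixes no vertex, its centralizer acts faithfully by translations on its axis.
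\end{proof}

\begin{Lemma}\label{seifert}
Let $J$ be a torus knot or a cable knot, and let $\phi\co R(J)\to G(k')$ have non-abelian image. Then there is a vertex $v$ of torus or cable type with $\phi(R(J))\subset G_v$ and $1\ne\phi(t)\in Z_v$. The induced homomorphism $\bar\phi\co\langle x\rangle*\langle y\rangle\to\bar G_v$ has non-cyclic image.
\end{Lemma}
\begin{proof}
The group $G(k')$ is torsion free and $x$ has finite order, so $\phi(t)=1$ would make the image cyclic. Thus $\phi(t)$ is non-trivial and has non-abelian centralizer, and Lemma~\ref{tree} gives a Seifert vertex $v$. If the image of $\bar\phi$ were cyclic, that of $\phi$ would be abelian. In particular $\bar\phi(x)$ is a non-trivial torsion element, so $v$ does not have composing type.
\end{proof}

\section{Proof of Theorem~\ref{maps}}

Let $f\co E(k)\to E(k')$ be extremal and meridional, with $k'$ non-trivial, and put $\phi=f_*$. We view the groups of the JSJ companions and of their pieces as subgroups of $G(k)$, so that the relations of Lemma~\ref{pieces} hold. By Lemma~\ref{soma}, $\phi$ embeds the group of each hyperbolic piece in the group of a hyperbolic vertex, and embeds its peripheral subgroups in edge groups at that vertex.

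Call $f$ {\it reduced} if $\phi(G(J))$ is non-abelian for every JSJ companion $J$ of $k$.

\begin{Lemma}\label{reduce}
Up to proper homotopy, $f$ is a composition of elementary de-satellizations followed by a reduced, extremal, meridional map.
\end{Lemma}
\begin{proof}
Suppose $f$ is not reduced. Choose a JSJ companion $B$ with $\phi(G(B))$ abelian, as close to $k$ as possible. Then $E(B)$ has no hyperbolic piece. Since $\phi(\lambda_B)=1$, we have $B\ne k$, and the root piece of the parent $J$ of $B$ is not hyperbolic. So either $J=K\#B$ with $B$ prime and $K$ non-trivial, or $J=C_{p,q}(B)$.

Pinching $E(B)$ to a solid torus divides $G(k)$ by the normal closure of $[G(B),G(B)]$. Hence $\phi$ factors through the pinch, and so does $f$ up to proper homotopy. In the cable case $|q|\ge2$, because $\phi(G(J))$ is non-abelian. The pinch is therefore an elementary de-satellization. The remaining factor is extremal and meridional, and its source has fewer JSJ pieces. We conclude by induction.
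\end{proof}

In Lemmas~\ref{exit}--\ref{down} we assume that $f$ is reduced.

\begin{Lemma}\label{exit}
Let $J$ be a JSJ companion of $k$. Suppose that $\gamma=\phi(\mu_J)$ fixes a Seifert vertex $v$ and no edge, and let $\bar\gamma$ be its image in $\bar G_v$.

(1) If $\bar\gamma$ has infinite order, it is a proper power.

(2) If $\bar\gamma$ has finite order, $v$ has torus type.
\end{Lemma}
\begin{proof}
Note that $\bar\gamma\ne1$. If the parent of $J$ is composite, it has the same meridian, and we pass to it. Since $\gamma$ fixes no edge, $J\ne k$ and the parent $J^+$ does not have a hyperbolic root piece. Hence we may assume $J^+=C_{p,q}(J)$. Put $\delta=\phi(\mu_{J^+})$.

If $\phi(R(J^+))$ is abelian, then $\gamma=\delta^p$, so $\delta$ also fixes $v$ and no edge. Otherwise Lemma~\ref{seifert} applies to $J^+$. Its vertex is fixed by $\gamma$, so it is $v$, and $\bar\gamma=\bar\phi(y)^p$. This proves (1).

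Suppose (2) fails, and take a counterexample $J$ as close to $k$ as possible. As $\bar G_v$ has torsion, $v$ has cable type. The group $\phi(R(J^+))$ is non-abelian, for otherwise $J^+$ would be a counterexample. The order of $\bar\phi(y)$ is finite and does not divide $p$, whereas $\bar\phi(x)^p=1$. By Lemma~\ref{free}, $\bar\delta=\bar\phi(x)\bar\phi(y)$ has infinite order and is not a proper power. By (1), $\delta$ fixes an edge, and hence an edge at $v$. This contradicts (\ref{torsion}).
\end{proof}

We say that a JSJ companion $J$ of $k$ is {\it carried} by an edge $e$ if $\phi$ maps $A(J)$ injectively into $G_e$, maps $R(J)$ into $G_{e^-}$, and maps $G(J)$ into $\Gamma_e$. The edge is then unique, and $\phi|G(J)$ is induced by a proper map
$$f_J\co E(J)\to E(K_e)$$
of degree $d_J\ne0$. By Lemma~\ref{lift}, $\phi(\mu_J)$ is primitive in $G_e$. At this stage $f_J$ is not known to be meridional.

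\begin{Lemma}\label{up}
Every JSJ companion $J$ of $k$ is carried by an edge $e$. Let $\gamma=\phi(\mu_J)$, and let $e_1,\dots,e_n$ carry the children $J_1,\dots,J_n$. Then the following hold.

(a) If $J$ is prime, then $e^-$ has the same type as $X(J)$, and $e_i^+=e^-$ for all $i$. If moreover $X(J)$ is Seifert, then $\gamma$ generates $G_e/Z_{e^-}$.

(b) If $J$ is composite, then either $\phi(R(J))\subset G_e$ and $e_i=e$ for all $i$, or $e^-$ is Seifert, $\gamma$ generates $Z_{e^-}$ and $e_i^+=e^-$ for all $i$.

(c) If $X(K_e)$ is hyperbolic, then $d_J$ has sign $\epsilon(X(K_e))$.
\end{Lemma}
\begin{proof}
By induction, assume the lemma for all JSJ companions below $J$. If $e_i=e$ or $e_i^+=e^-$, then $\Gamma_{e_i}\subset\Gamma_e$. So the condition $\phi(G(J))\subset\Gamma_e$ will follow from the other assertions.

\medskip
\noindent{\bf Case 1.\;} $J$ is a torus knot.

As $f$ is reduced, Lemma~\ref{seifert} gives a vertex $v$. The elements $\bar\phi(x)$ and $\bar\phi(y)$ are non-trivial and have coprime finite orders. By Lemma~\ref{free}, their product $\bar\gamma$ has infinite order and is not a proper power. By Lemma~\ref{exit}(1), $\gamma$ fixes an edge $e$ at $v$, and then it generates $G_e/Z_v$. By (\ref{torsion}), $v$ has torus type, so $v=e^-$. Finally $\phi(A(J))=\langle\gamma,\phi(t)\rangle$ is a rank two subgroup of $G_e$.

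\medskip
\noindent{\bf Case 2.\;} $J=C_{p,q}(J_1)$.

Put $\gamma_1=\phi(\mu_{J_1})$. If $\phi(R(J))$ were abelian, it would lie in $G_{e_1}$ by Lemma~\ref{tree}(3), and $\gamma_1=\gamma^p$ would not be primitive. So Lemma~\ref{seifert} gives a vertex $v$. It is fixed by $\phi(A(J_1))$, so it is an end of $e_1$.

The element $\bar\phi(y)\in G_{e_1}/Z_v$ is non-trivial, and $\bar\gamma_1=\bar\phi(y)^p$. Thus $\bar\gamma_1$ is neither trivial nor a generator of $G_{e_1}/Z_v$. By (a) and (b), applied to $J_1$ and its children, this rules out $v=e_1^-$. Hence $v=e_1^+$, the vertex $v$ has cable type, and $\bar\phi(y)$ is conjugate into the infinite factor of $\bar G_v$.

By Lemma~\ref{free}, $\bar\gamma$ is not conjugate into a factor and is not a proper power. By Lemma~\ref{exit}(1), $\gamma$ fixes an edge $e$ at $v$. These two properties of $\bar\gamma$ show that $v=e^-$ and that $\gamma$ generates $G_e/Z_v$. As before, $\phi(A(J))$ is a rank two subgroup of $G_e$.

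\medskip
\noindent{\bf Case 3.\;} $H=X(J)$ is hyperbolic.

Then $\phi(R(J))\subset G_v$, where $v$ lies over the piece $H'$ covered by $H$, and each $e_i$ is an edge at $v$. Suppose $e_i^-=v$. Then $\partial E(J_i)$ covers the upper torus of $H'$. This torus receives opposite orientations from $E(J_i)$ and from $H$, so $d_{J_i}$ has sign $-\epsilon(H')$. That contradicts (c) for $J_i$.

So $e_i^+=v$ for all $i$, that is, lower tori cover lower tori. A covering is onto, so the upper torus of $H$ covers the upper torus of $H'$, with sign $\epsilon(H')$. This gives $e$, together with (a) and (c).

\medskip
\noindent{\bf Case 4.\;} $J=J_1\#\cdots\#J_n$.

Here $\gamma$ is central in $\phi(R(J))$ and primitive in each $G_{e_i}$. By (a), it is not in the fibre subgroup of any $e_i^-$. Lemma~\ref{tree} leaves two possibilities.
\begin{itemize}
\item[(i)] $\gamma$ lies in no fibre subgroup. Then it fixes only one edge, all the $e_i$ equal this edge, and $\phi(R(J))\subset G_{e_1}$.
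\item[(ii)] $\gamma$ generates some $Z_w$. Then $e_i^+=w$ for all $i$, the vertex $w$ has cable or composing type, and $\phi(R(J))\subset G_w$.
\end{itemize}
In both cases $\gamma$ is primitive in every edge group which contains it.

\medskip
\noindent{\bf Claim 1.\;} $\phi$ embeds $A(J)$ in an edge group $G_e$. If $J$ has parent $C_{p,q}(J)$, then $e$ has an end $u$ of torus or cable type such that $\gamma$ is a non-trivial $p$--th power in $G_e/Z_u$.

\medskip
The claim is clear if $J=k$ or the parent has a hyperbolic root piece. So let the parent be $J^+=C_{p,q}(J)$, with fibre $t$, and put $\delta=\phi(\mu_{J^+})$.

Suppose $\phi(R(J^+))$ is abelian. Then $\gamma=\delta^p$, so $\delta$ fixes no edge, by primitivity. As $\delta$ centralizes $\gamma$, we are in (ii), with $\delta\in G_w$ and $\bar\delta^p=1$. This contradicts Lemma~\ref{exit}(2). Hence Lemma~\ref{seifert} gives a vertex $u$ for $J^+$.

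Suppose $\gamma\in Z_u$. Then we are in (ii) and $u=w$ has cable type, say $\bar G_w=\Z_{p'}*\Z$. Since $t=\mu_J^q\lambda_J^p$, the image of $\lambda_J$ in $\bar G_w$ has finite order. It is also the product of the images of the $\lambda_{J_i}$, each of which is conjugate into the factor $\Z$. So it lies in the kernel of $\bar G_w\to\Z_{p'}$, which is torsion free, and it is trivial. Thus all of $A(J)$ maps into $Z_w$, and $\bar\phi(y)=1$. This contradicts Lemma~\ref{seifert}.

So $\gamma\notin Z_u$. As $\gamma$ fixes $u$ and some edge, it fixes an edge $e$ at $u$. The subgroup $\langle\gamma,\phi(t)\rangle$ of $G_e$ has rank two. Therefore $\phi$ is injective on $A(J)$, and $\phi(A(J))\subset G_e$ by Lemma~\ref{tree}(3). The relation $\bar\gamma=\bar\phi(y)^p$ completes the proof of Claim 1.

\medskip
In (i) we have $e=e_i$ for all $i$, and $d_J=\sum d_{J_i}$ because $\lambda_J=\prod\lambda_{J_i}$. So $J$ is carried by $e$, and (b) and (c) hold. In (ii), $e$ is an edge at $w$, and it remains to prove the following.

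\medskip
\noindent{\bf Claim 2.\;} In (ii), $e^-=w$.

\medskip
Suppose that $e^+=w$. Then $e$ does not lie over $\partial E(k')$, so $J\ne k$.

Assume first that the parent of $J$ is a cable. In Claim 1 we have $u\ne w$, so $u=e^-$ and $\gamma$ does not generate $G_e/Z_{e^-}$. If $w$ has composing type, $\gamma^{\pm1}$ is the meridian of $K_e$, which does generate this group. If $w$ has cable type, $e$ is the translate of $e_1$ by an element of $G_w$. That element commutes with $\gamma$, so $\gamma$ generates $G_e/Z_{e^-}$ by (a) for $J_1$. Both cases are contradictory.

Assume next that the parent has a hyperbolic root piece. Its vertex is an end of $e$, so it is $e^-$, and the piece covers $H'=X(K_e)$. As in Case 3, the degree $r$ of $\partial E(J)\to\partial E(K_e)$ has sign $-\epsilon(H')$. On the other hand, $\phi|R(J)$ is induced by a map from $X(J)$ to the piece $X_w$ under $w$. We have $[\partial E(J)]=\sum[\partial E(J_i)]$ in $H_2(X(J))$, and the lower tori of $X_w$ form a basis of $H_2(X_w)$. So $r$ is the sum of the $d_{J_i}$ for which $e_i$ lies over $\partial E(K_e)$. By (c), each of these has sign $\epsilon(H')$. This contradiction proves Claim 2 and the lemma.
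\end{proof}

\begin{Lemma}\label{down}
Let $J$ be a JSJ companion of $k$. If $f_J$ is meridional and extremal, then it is standard.
\end{Lemma}
\begin{proof}
Let $e$ carry $J$, and put $J'=K_e$ and $d=d_J$. Symbols with a prime refer to $J'$. We use induction on the number of JSJ pieces of $E(J)$.

Suppose $J=T(p,q)$. By Lemma~\ref{up}, $J'=T(p',q')$, and $\bar\phi(x)\bar\phi(y)=x'y'$. By Lemma~\ref{free}, $(\bar\phi(x),\bar\phi(y))$ is conjugate to $(x',y')$ or to $(y',x')$. In the first case $p'\mid p$ and $q'\mid q$; in the second $q'\mid p$ and $p'\mid q$. These divisibility conditions exclude each other, and either one provides a torus map $E(J)\to E(J')$. Let $\psi$ be its homomorphism. The same analysis applies to $\psi$, so $\bar\phi$ and $\bar\psi$ differ by a conjugation. The conjugating element centralizes $x'y'=\bar\mu'$, so it is a power of $\bar\mu'$. After conjugating by a power of $\mu'$ we have $\bar\phi=\bar\psi$. Then $g\mapsto\phi(g)\psi(g)^{-1}$ is a homomorphism from $G(J)$ to $\langle t'\rangle$ which kills $\mu$. So it is trivial, and $f_J$ is of type (S1).

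In the other cases, Lemma~\ref{up} and asphericity let us choose $f_J$ to send $X=X(J)$ to $X'=X(J')$, and to send each $E(J_i)$ by $f_{J_i}$ to the exterior of a child $J'_{j(i)}$ of $J'$. The one exception is the first alternative of (b). There $J'$ is prime by (a), and the same statement holds if we take $X'$ to be a collar $P_1\times S^1$ of $\partial E(J')$ and put $J'_1=J'$.

Write $d_i=d_{J_i}$. The map $X\to X'$ has degree $d$, and $\sum_{j(i)=j}d_i=d$ for every $j$. Hence
\begin{equation}\label{volume}
\|J\|=\|X\|+\sum_i\|J_i\|\ \ge\ |d|\,\|X'\|+\sum_i|d_i|\,\|J'_{j(i)}\|\ \ge\ |d|\,\|J'\|.
\end{equation}
Both inequalities are equalities. So every $f_{J_i}$ is extremal, and $d_i$ has the sign of $d$ whenever $\|J'_{j(i)}\|>0$.

Suppose $J$ is composite. In the second alternative of (b), $\mu'$ is a fibre of $X'$, so $X'$ has composing type. Thus in both alternatives $X'=P_m\times S^1$. The circle factor goes to the circle factor, so each $f_{J_i}$ is meridional, and standard by induction. The subgroup $\pi_1P_n$ is the kernel of $R(J)\to H_1(E(J))$, so $\phi$ maps it into $\pi_1P_m$. Therefore $f_J|X$ is properly homotopic to a product $h\times\mathrm{id}$, and $f_J$ is of type (S3).

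Suppose $J=C_{p,q}(J_1)$, so that $J'=C_{p',q'}(J'_1)$. In $H_1(X')$ the image of $[\mu_{J_1}]$ is $p[\mu']$. It is primitive in the homology of the lower torus, which has basis $p'[\mu']$, $[\lambda_{J'_1}]$. Hence $p=p'$. By Lemma~\ref{free}, $(\bar\phi(x),\bar\phi(y))$ is conjugate to $(x',y')$. So $\bar\phi$ is an isomorphism, and $\phi$ is injective on $R(J)$.

Thus, whether $X$ is a cable space or hyperbolic, Lemma~\ref{wald} lets us assume that $X\to X'$ is a covering. Let $L$ and $L'$ be the links of Notation~\ref{jsj}. The covering sends the meridian of $L_0$ to that of $L'_0$. For homological reasons $f_{J_i}$ sends $\lambda_{J_i}$ to a multiple of $\lambda_{J'_{j(i)}}$; that is, the meridian of $L_i$ goes to a multiple of the meridian of $L'_{j(i)}$. So the covering extends to a covering $\pi\co S^3\to S^3$ branched at most over $L'_1\cup\dots\cup L'_m$, with $\pi^{-1}(L'_0)=L_0$. As noted in (S2), $\pi$ sends the longitude of $L_i$ to the longitude of $L'_{j(i)}$ once $L_i$ and $J_i$ are suitably oriented. This says that $f_{J_i}$ is meridional. It is then standard by induction, and $f_J$ is of type (S2).
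\end{proof}

\begin{proof}[Proof of Theorem~\ref{maps}]
Let $f$ be extremal. By Lemma~\ref{lift}, $f$ is a meridional map followed by a finite cyclic covering $c$. If $f$ is $\pi_1$--surjective, it is itself meridional for one orientation of $k'$. Gromov volume is multiplicative under coverings, so the meridional map is extremal. By Lemma~\ref{reduce} it is properly homotopic to $g\circ s$ with $g$ reduced, extremal and meridional. Lemma~\ref{down}, applied to the source knot of $g$, shows that $g$ is standard.

Conversely, $s$, $c$ and the torus maps are extremal. If the maps $g_i$ in (S2) or (S3) are extremal, both inequalities in (\ref{volume}) are equalities. By induction every standard map is extremal, and so is the composition $c\circ g\circ s$.
\end{proof}

\section{Proofs of Theorem~\ref{knots} and the corollaries}

We first find which boundary degrees can occur in (S3).

\begin{Lemma}\label{arcs}
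Let $h\co P_n\to P_m$ be as in (S3), with $m\ge2$. Then $\{1,\dots,n\}$ can be partitioned into $|d|(m-1)+1$ blocks such that, on each block, $j(i)$ is constant and $\sum d_i$ is non-zero with the sign of $d$.
\end{Lemma}
\begin{proof}
Choose $m-1$ disjoint arcs with ends on $c_0$ which cut $P_m$ into annuli $Q_j\supset c_j$. Make $h$ a covering on $c_0$ and transverse to the arcs. Their preimage consists of $|d|(m-1)$ arcs with ends on $c_0$, and possibly some circles. These arcs cut $P_n$ into $|d|(m-1)+1$ regions.

The outer boundary of a region $F$ is mapped into the outer boundary of a single annulus $Q_{j(F)}$. Its degree $r_F$ is non-zero and has the sign of $d$, as one sees by counting preimages of a point of $h(F\cap c_0)$. In $H_1(P_m)$,
$$\sum_{i\ge1,\ c_i\subset F}d_i[c_{j(i)}]=r_F[c_{j(F)}].$$
So the indices with $c_i\subset F$ and $j(i)=j(F)$ form a block with sum $r_F$. For $j\ne j(F)$, the indices with $c_i\subset F$ and $j(i)=j$ have sum zero, and we add them to any block belonging to $j$. Such a block exists because $\sum_{j(i)=j}d_i=d\ne0$.
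\end{proof}

\begin{Lemma}\label{realize}
Let $J,J'$ be graph knots. If there is a standard map $E(J)\to E(J')$ of degree $d$, then $J\succ_dJ'$. If $J\succ_dJ'$, then there is a meridional map $E(J)\to E(J')$ of degree $d$.
\end{Lemma}
\begin{proof}
Both statements are proved by induction. Construction (S1) corresponds to (R1). In (S2), $X(J')$ is a cable space. Its link consists of the curve $(e^{ip\theta},e^{iq\theta})/\sqrt2$ and the axis $r=0$. A covering branched over this axis is cyclic, so we may take $\pi=\rho_{1,d}$. It lifts the $(p,q)$ curve to the $(p,dq)$ curve, and $d_1=d$. So (S2) corresponds to (R2). Construction (S3) with $m=1$ gives (R3). For $m\ge2$, apply (R3) to each block of Lemma~\ref{arcs} with more than one element, and then apply (R4). This proves the first statement.

For the second, observe that the gluings in (S2) and (S3) make sense for arbitrary meridional maps $g_i$, and for summands $J_i$ which are not prime. So it suffices to find the maps $h$ for (R3) and (R4). For (R3), write $P_1=S^1\times[0,1]$. Take a map $P_n\to S^1$ of degree $d_i$ on each $c_i$, together with a function equal to $0$ on $c_0$ and to $1$ on the other $c_i$.

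For (R4) we use a theorem of Thom \cite{Th}; see also \cite{EKS}. Given $m$ partitions of $|d|$ with $|d|(m-1)+1$ parts in all, there is a complex polynomial of degree $|d|$ whose local degrees over $m$ points are these partitions, and which has no other finite critical value. Remove small discs about these points and about $\infty$, together with their preimages, and precompose with a reflection if $d<0$. This gives $h$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{graph}]
Every map of non-zero degree between graph knots is extremal. So the condition is necessary by Theorem~\ref{maps} and Lemma~\ref{realize}. It is sufficient by Lemma~\ref{realize}, since a meridional map of non-zero degree is $\pi_1$--surjective by Lemma~\ref{lift}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{knots}]
Suppose a folding replaces $J$ by $J'$. Then $J\succ_1J'$, so there is a meridional map $E(J)\to E(J')$ of degree one. We may assume that it is a homeomorphism on the boundary, preserving meridian and longitude, and extend it by the identity. Thus both moves give $1$--dominations, and they preserve the volume.

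For the converse, by Theorem~\ref{maps} it is enough to show that if $E(J)\to E(J')$ is standard of degree one, then $J'$ is obtained from $J$ by foldings. We use induction. In (S1), $ab=1$ and $J=J'$. In (S2), $\pi$ is an orientation preserving homeomorphism and every $g_i$ has degree one, so we apply induction to the children.

In (S3), fix $j$ and let $I=\{i:j(i)=j\}$, so that $\sum_{i\in I}d_i=1$. If $I=\{i\}$, apply induction to $g_i$. Otherwise some $d_i$ with $i\in I$ is negative, so $J'_j$ is a graph knot. For $i\in I$ the map $g_i$ is extremal, so $J_i$ is a graph knot as well, and $J_i\succ_{d_i}J'_j$ by Lemma~\ref{realize}. Replacing the companion $\#_{i\in I}J_i$ by $J'_j$ is then a folding. Doing this for every $j$ turns $J$ into $J'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{signs}]
If $J\succ_dJ'$ and $J$ is prime, the last rule used is (R1) or (R2). So the sign of $d$ is the product of the signs of $J$ and $J'$. A folding involves degrees $d_i$ of both signs, so it needs prime graph summands of both signs.

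An elementary de-satellization does not merge composing pieces, and does not change the volume of a surviving companion or the sign of a surviving prime graph summand. So it preserves the hypothesis. Write the map as $g\circ s$, where $g\co E(k_1)\to E(k')$ is standard of degree one. No folding applies to $k_1$, so $k_1=k'$ by the preceding proof. Knot groups are Hopfian, so the epimorphism $g_*$ is an isomorphism. By Lemma~\ref{wald}, $g$ is properly homotopic to a homeomorphism.
\end{proof}

The last lemma is a consequence of Schubert's normal position for companion tori \cite{Sc}, in the form given by Schultens \cite{Sch}.

\begin{Lemma}\label{replace}
Let $k'$ be obtained from $k$ by replacing a companion $J$ by a knot $J'$, possibly trivial, with $b(J')\le b(J)$. Then $b(k')\le b(k)$.
\end{Lemma}
\begin{proof}
Let $V\supset k$ be the solid torus complementary to $E(J)$. Among the positions in which $k$ has $b(k)$ maxima for the height function of $S^3$, choose one in which $\partial V$ has fewest critical points. By the isotopy in the proof of \cite[Lemma 1]{Sch}, we may keep the two poles outside $V$. By \cite[Lemmas 2, 3 and Remark 2]{Sch}, regular level spheres meet $V$ in discs, and level meridian discs cut $V$ into vertical cylinders and $2n$ balls. Each ball contains one saddle and one extremum of $\partial V$, and maxima alternate with minima around $V$. In other words, $V$, with its co-oriented singular foliation by level discs, is a tube around a knot with $n$ maxima. In particular $n\ge b(J)$.

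Place $J'$ so that it has exactly $n$ maxima, and let $V'$ be a thin tube around it. Matching balls and cylinders in cyclic order gives a homeomorphism $V\to V'$ which preserves the orientation, the direction of the core, and the co-oriented foliation. After composing with twists along a level meridian disc, it also preserves the longitude. It then takes $k$ to a copy of $k'$ with $b(k)$ maxima.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{bridge}]
We may assume that $k'$ is non-trivial. By \cite{Sc},
$$b(T(p,q))=\min(|p|,|q|),\qquad b(C_{p,q}(J))=p\,b(J),$$
and $b-1$ is additive under connected sum. Induction on (R1)--(R4) shows that $J\succ_dJ'$ implies $b(J)\ge b(J')$. So each move of Notation~\ref{moves} replaces a companion by a knot whose bridge number is no larger. Now apply Theorem~\ref{knots} and Lemma~\ref{replace}.
\end{proof}

\section{Further constructions}

Write $\tau=T(2,3)$ and $\bar\tau=T(2,-3)$.

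\begin{Example}
In the folding of \cite{BNW} the target is the mirror image of a summand of the source. This need not be so. By (R1), $T(2,9)\succ_3\tau$ and $T(4,-3)\succ_{-2}\tau$. Hence
$$T(2,9)\,\#\,T(4,-3)>\tau,$$
although no sequence of de-satellizations turns the source into $\tau$ or $\bar\tau$.
\end{Example}

\begin{Example}
The count of summands in (R4) matters even in degree one. We have $T(4,3)\#\tau\#\tau\succ_2\tau\#\tau$ and $\bar\tau\#\bar\tau\succ_{-1}\tau\#\tau$. By (R2), there is a folding
$$C_{3,2}\big(T(4,3)\#\tau\#\tau\big)\ \#\ C_{3,-1}(\bar\tau\#\bar\tau)\ >\ C_{3,1}(\tau\#\tau).$$
In contrast, although $T(4,3)\succ_2\tau$, the knot
$$C_{3,2}\big(T(4,3)\#T(4,3)\big)\ \#\ C_{3,-1}(\bar\tau\#\bar\tau)$$
does not $1$--dominate $C_{3,1}(\tau\#\tau)$. Indeed, in Corollary~\ref{graph} its two summands can contribute only the degrees $2$ and $-1$, so both are needed. But $J\succ_2\tau\#\tau$ requires $J$ to have at least three prime summands.
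\end{Example}

\begin{Example}\label{equality}
We construct $k>k'$ with $\|k\|=\|k'\|$ and $b(k)=b(k')$, where every companion of $k$ is prime.

Arrange the eight columns of the pretzel knot $K=P(2,3,3,3,3,3,3,3)$ in a ring, and let $V$ be the exterior of the axis of the ring. Eight meridian discs cut $(V,K)$ into rational tangles. The union of $K$ and the axis is an augmented alternating link, so it is hyperbolic \cite{Ad}. Also $b(K)=8$, since $K$ is a Montesinos knot with eight non-integral tangles \cite{BZ}.

Let $k$ and $k'$ be the satellites with pattern $(V,K)$ and companions $J=C_{2,3}(\tau)$ and $\tau$ respectively. Then $k'$ is an elementary de-satellization of $k$, so $k>k'$ with the same volume. There is no composing piece in $E(k)$, so all companions of $k$ are prime.

Since $b(J)=4$, we can embed $V$ around a $4$--bridge position of $J$ so that the bridge sphere meets $V$ in the eight chosen discs. On either side of the sphere there are four tubes, each containing a rational tangle. Adding a thickened bridge disc to each tube gives four disjoint balls. Each of them meets the sphere in a disc and meets $k$ in a trivial $2$--string tangle. So the sphere is an $8$--bridge sphere for $k$. By Lemma~\ref{replace},
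$$8\ge b(k)\ge b(k')\ge b(K)=8.$$
\end{Example}

\end{document}
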